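\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Pair}{Pair}
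\DeclareMathOperator{\Sub}{Sub}

\title{A short computation of the barrier Ramsey ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcone, Montalb\'an and Volpi attached ordinals to the finite Ramsey theorem for barriers and stated that $\Ram(\alpha)^{1+\gamma}_{<\om}=\varphi_{\log\gamma}(\alpha\cdot\om)$ when $\alpha$ is infinite and $\gamma<\alpha$.
We compute these ordinals by a short, self-contained argument about heights of trees.
The formula needs a correction: it holds if $\gamma$ is zero or a limit, but for $\gamma=\delta+1$ the value is $\varphi_{\log\delta}(\alpha^\om)$, which is smaller unless the leading term of $\alpha$ is an $\varepsilon$-number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Paris--Harrington theorem \cite{PH} asks for homogeneous sets with more elements than their minimum.
Ketonen and Solovay \cite{KS} used ordinals to measure how large a finite set must be to guarantee such a subset.
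Marcone, Montalb\'an and Volpi \cite{MMV} extended the question by letting barriers prescribe both the sets to be colored and the size of the homogeneous set.
If these barriers have heights $1+\gamma$ and $\alpha$ and there are $k$ colors, the largeness required of the ambient set is measured by a Ramsey ordinal $\Ram(\alpha)^{1+\gamma}_k$.
Their main theorem \cite[Theorem 4.8]{MMV} states that, for $\alpha$ infinite and $\gamma<\alpha$, the supremum over $k$ is
\begin{equation}\label{eq:MMV}
\Ram(\alpha)^{1+\gamma}_{<\om}=\varphi_{\log\gamma}(\alpha\cdot\om).
\end{equation}
Here $\varphi_{\log\gamma}$ is a composition of Veblen functions, which can be viewed as the $\gamma$-th iterate of $\xi\mapsto\om^\xi$.

Our aim is a simpler proof.
The statement cannot be proved exactly as it stands, because \eqref{eq:MMV} can fail when $\gamma$ is a successor.
For instance $\Ram(\om)^2_{<\om}$ is $\om^\om$, and not $\om^{\om^2}$.
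What we prove, for all countable $\gamma<\alpha$ with $\alpha$ infinite, is
\[
\Ram(\alpha)^{1+\gamma}_{<\om}=
\begin{cases}
\varphi_{\log\gamma}(\alpha\cdot\om)&\text{if $\gamma$ is zero or a limit,}\\
\varphi_{\log\delta}(\alpha^\om)&\text{if $\gamma=\delta+1$.}
\end{cases}
\]
This establishes \eqref{eq:MMV} in every case where it is true, and gives the correct value in all the others.
The smaller value for pairs agrees with the known bounds below $\om^\om$ \cite{KS,KY}.
For example, Le Hou\'erou and Patey \cite{LP} show that every $k$-coloring of the pairs of an $\om^{kn+3}$-large set with minimum at least $18$ has an $\om^n$-large homogeneous set.

The main simplification is to construct the colorings first and the barriers afterwards.
The lower bound in \cite{MMV} starts from barriers given by fundamental sequences for the Veblen hierarchy.
It needs a long proof that these sequences are nested, and then two norms, an estimation lemma, explicit convergence bounds and a sparse base, in order to fit the coloring to the barriers.
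The same sequences are used in the later paper \cite{CVZ}.
We replace all this by one short lemma, which says that every well founded tree fits inside a smooth decomposable barrier of the same height.
The lemma also lets us prove the upper bound for arbitrary trees, where one induction covers all exponents and no decomposition has to be maintained.

Several ideas come from earlier work.
Our lower bound uses a version of the peeling functions of \cite{MMV}.
From there we also take the idea of comparing the stages at which peeling stops being decreasing, and of bounding homogeneous sets by counting subterms.
Earlier colorings based on the first difference of two Cantor normal forms appear in \cite{LN,FP,CMZ}.
The upper bound is, as in \cite{MMV}, a transfinite form of the argument of Erd\H os and Rado \cite{ER}.
The bound for pairs uses the grouping method of \cite{PY,KY}.
It is closely related to the Ramsey theorem of Causey and Doebele \cite{CD} for pairs in well founded trees, and we regard it as a variant of these results.
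Our proofs assume only the finite Ramsey theorem and basic facts about ordinals and Veblen functions.

The paper is organized as follows.
Section \ref{sec:large} recalls barriers and shows how to obtain them from trees.
Section \ref{sec:ramsey} defines the Ramsey ordinals and states the main theorem, and Section \ref{sec:pigeon} treats colorings of points.
The lower bound is in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}.
At that point all the true instances of \eqref{eq:MMV} are proved.
Section \ref{sec:pairs}, which is needed only for the correction, contains the bound for pairs and locates the gap in \cite{MMV}.

\section{Largeness Notions}\label{sec:large}

Subsets of $\N$ are viewed as increasing sequences $X(0)<X(1)<\cdots$.
The sets of finite and of infinite subsets of $M$ are $[M]^{<\om}$ and $[M]^\om$.
We write $s\conc t$ for $s\cup t$ when all points of $s$ precede all points of $t$.
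Deleting the maximum of $s$ gives $s^*$, and deleting the minimum of $X$ gives $X^-$.

\subsection{Trees, Fronts and Barriers}

A \emph{tree} is a nonempty subset of $[\N]^{<\om}$ closed under initial segments.
In a well founded tree $T$, the height $\height_T(s)$ is the least ordinal above the heights of all proper extensions of $s$, and $\height(T)=\height_T(\emptyset)$.
An ill founded tree has height $\infty$.
To prove $\height(T)\le\beta$ it suffices to \emph{label} the nodes with ordinals $\le\beta$ so that proper extensions get smaller labels.
The height of a finite union of trees is the largest of their heights.

For a nonempty $\B\subseteq[\N]^{<\om}$, let $T(\B)$ be the tree of initial segments of members of $\B$, and let $\height(\B)=\height(T(\B))$.
We use the following notions from \cite{MMV}.

\begin{definition}
Let $M\subseteq\N$ be infinite.
A \emph{front with base $M$} is a set $\B\subseteq[M]^{<\om}$ that contains exactly one initial segment of each $X\in[M]^\om$.
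It is a \emph{smooth barrier} if, whenever $s,t\in\B$ and $|s|<|t|$, we have $s(i)<t(i)$ for some $i<|s|$.

If the base of $\B$ is a final segment of the base of $\A$, we put $\A\oplus\B=\{s\conc t:s\in\B,\ t\in\A\}$.
This is a front with the same base as $\B$.

A smooth barrier whose height has Cantor normal form $\om^{\beta_0}+\dots+\om^{\beta_{r-1}}$ is an \emph{$\SD$-barrier} (smooth decomposable barrier) if it equals $\B_0\oplus\dots\oplus\B_{r-1}$ for some smooth barriers $\B_i$ of height $\om^{\beta_i}$.
\end{definition}

No member of a smooth barrier properly contains another, since $s\subsetneq t$ implies $t(i)\le s(i)$ for all $i<|s|$.
We write $\one$ for the front of singletons of the base under consideration.
A finite subset of the base of a front $\B$ lies outside $T(\B)$ exactly when it has an initial segment in $\one\oplus\B$.

\subsection{From Trees to Barriers}

The next lemma plays the role of Marcone's smoothing lemma \cite{Mar} and of its decomposable refinement in \cite{MMV}.
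We prove it directly, adapting the way fundamental sequences are obtained from norms in \cite{BCW}.

\begin{lemma}\label{lem:cover}
Let $M$ be infinite, let $\beta>0$ be countable, and let $T\subseteq[M]^{<\om}$ be a tree of height at most $\beta$.
There is an $\SD$-barrier $\B$ with base $M$ and height $\beta$ such that $T\subseteq T(\B)$.
\end{lemma}

\begin{proof}
Let $0=\sigma_0<\dots<\sigma_r=\beta$ be the partial sums of the Cantor normal form of $\beta$.
Write $\{\xi:\xi<\beta\}$ as a union of finite sets $K_0\subseteq K_1\subseteq\cdots$ such that $K_n$ contains $\sigma_0,\dots,\sigma_{r-1}$ and also $\height_T(s)$ for every nonempty $s\in T$ with $\max s\le n$.
For $0<\xi\le\beta$ put
\[
\xi[n]=\max\{\eta\in K_n:\eta<\xi\}.
\]
Let $0[n]=0$ and $\xi[s]=\xi[s(0)]\cdots[s(|s|-1)]$.
Then $\xi[n]$ is nondecreasing in both $\xi$ and $n$, and $\sup_n(\xi[n]+1)=\xi$ for $\xi>0$.

For $i<j\le r$ let $\B_{i,j}$ consist of the nonempty $s\in[M]^{<\om}$ with $\sigma_j[s]=\sigma_i<\sigma_j[s^*]$.
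The descent from $\sigma_j$ along an infinite set reaches $0$ and cannot skip an element of $K_0$.
Hence $\B_{i,j}$ is a front with base $M$, and $\B_{0,r}=\B_{0,1}\oplus\dots\oplus\B_{r-1,r}$.
If $s,t\in\B_{i,j}$ violated smoothness, monotonicity would give $\sigma_j[t^*]\le\sigma_j[s]=\sigma_i$, which is false.
Induction on the tree $T(\B_{i,j})$ gives $\sigma_i+\height_{T(\B_{i,j})}(s)=\sigma_j[s]$, so $\sigma_i+\height(\B_{i,j})=\sigma_j$.
Thus $\B=\B_{0,r}$ is an $\SD$-barrier of height $\beta$.

Finally, $\height_T(s)\le\beta[s]$ for $s\in T$, by induction on $|s|$ and the choice of the $K_n$.
So every nonempty $s\in T$ has $\beta[s^*]>0$ and lies in $T(\B)$.
\end{proof}

\section{Ramsey Ordinals for Barriers}\label{sec:ramsey}

Let $[s]^\C$ be the set of members of $\C$ contained in $s$.
A set $t\subseteq s$ is \emph{homogeneous} for a coloring $c\colon[s]^\C\to k$ if $c$ takes at most one value on $[t]^\C$.
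The number $k$ of colors is always a positive integer.

\begin{definition}[\cite{MMV}]\label{def:ram}
The relation $\B\to(\A)^\C_k$ holds if, for every $s\in\one\oplus\B$, every coloring $c\colon[s]^\C\to k$ has a homogeneous set in $\C\oplus\A$.

The ordinal $\Ram(\alpha)^\gamma_k$ is the least $\beta$ with the following property.
Whenever $\A$ and $\C$ are $\SD$-barriers of heights $\alpha$ and $\gamma$, and the base $M$ of $\A$ is a final segment of the base of $\C$, some $\SD$-barrier $\B$ with base $M$ and height $\beta$ satisfies $\B\to(\A)^\C_k$.
We put $\Ram(\alpha)^\gamma_{<\om}=\sup_k\Ram(\alpha)^\gamma_k$.
\end{definition}

Recall that $\varphi_0(\xi)=\om^\xi$ and that, for $\epsilon>0$, the Veblen function $\varphi_\epsilon$ enumerates the ordinals fixed by all $\varphi_{\epsilon'}$ with $\epsilon'<\epsilon$.
If $\nu$ has Cantor normal form $\om^{\epsilon_0}+\dots+\om^{\epsilon_r}$, then $\varphi_{\log\nu}=\varphi_{\epsilon_0}\circ\dots\circ\varphi_{\epsilon_r}$, and $\varphi_{\log0}$ is the identity.
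We abbreviate $\varphi_{\log\nu}$ to $e_\nu$.
It is a normal function, and $e_\nu(\xi)$ is countable if $\nu$ and $\xi$ are.
The following facts belong to the theory of hyperations \cite{FJ}.

\begin{lemma}\label{lem:veblen}
We have $e_{\mu+\nu}=e_\mu\circ e_\nu$.
The ranges of the $e_\nu$ decrease, and $\ran e_\lambda=\bigcap_{\nu<\lambda}\ran e_\nu$ for limit $\lambda$.
\end{lemma}

\begin{proof}
A term $\om^{\epsilon'}$ of $\mu$ disappears in $\mu+\nu$ only if $\epsilon'$ is below the leading exponent $\epsilon$ of $\nu$, and then $\varphi_{\epsilon'}\circ\varphi_\epsilon=\varphi_\epsilon$.
This proves the identity, and so the ranges decrease.

Write $\lambda=\mu+\om^\epsilon$ with $\epsilon>0$, and let $e_\mu(y)$ belong to the intersection.
For $\epsilon'<\epsilon$ we have $e_{\mu+\om^{\epsilon'}\cdot n}=e_\mu\circ\varphi_{\epsilon'}^n$, so $y\in\ran\varphi_{\epsilon'}^n$ for all $n$.
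The successive preimages of $y$ under $\varphi_{\epsilon'}$ are nonincreasing.
They therefore reach a fixed point, which must be $y$ itself.
Hence $y\in\ran\varphi_\epsilon$ and $e_\mu(y)\in\ran e_\lambda$.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\gamma<\alpha$ be countable ordinals with $\alpha\ge\om$.
\begin{enumerate}[(1)]
\item If $\gamma$ is zero or a limit, then $\Ram(\alpha)^{1+\gamma}_{<\om}=\varphi_{\log\gamma}(\alpha\cdot\om)$.
\item If $\gamma=\delta+1$, then $\Ram(\alpha)^{1+\gamma}_{<\om}=\varphi_{\log\delta}(\alpha^\om)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Let $\om^\rho$ be the leading term of $\alpha$.
Then $\alpha^\om=\om^{\rho\cdot\om}$, so the value in the successor case is $\varphi_{\log\gamma}(\rho\cdot\om)$.
It agrees with \eqref{eq:MMV} exactly when $\rho\cdot\om=\alpha\cdot\om=\om^{\rho+1}$, that is, when $\rho=\om^\rho$.
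Otherwise it is strictly smaller.

The statement in \cite{MMV} also assumes $\alpha<\Gamma_\zeta$, for an ordinal $\zeta$ carrying a nested system of fundamental sequences.
We do not need this assumption.
\end{remark}

\section{The Pigeonhole Principle}\label{sec:pigeon}

We write $\#$ for the natural sum of ordinals and $\xi\otimes k$ for the natural sum of $k$ copies of $\xi$.
If $\xi<\om^\rho$, then $\xi\otimes k<\om^\rho$.

\begin{lemma}\label{lem:pigeon}
Let $F$ be a well founded tree.
The sets that can be partitioned into $k$ possibly empty members of $F$ form a tree of height at most $\height(F)\otimes k$.
\end{lemma}

\begin{proof}
Label such a set by the maximum of $\height_F(s_0)\mathbin{\#}\cdots\mathbin{\#}\height_F(s_{k-1})$ over its finitely many partitions into members $s_0,\dots,s_{k-1}$ of $F$.
Deleting the last point of the set deletes the last point of one part, and this increases the sum.
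\end{proof}

\section{The Lower Bound}\label{sec:lower}

Fix $\alpha$ and $\gamma$ as in Theorem \ref{thm:main}, and an integer $m\ge1$.
Put
\[
(\delta,\beta)=
\begin{cases}
(\gamma,\ \alpha\cdot m)&\text{if $\gamma$ is zero or a limit,}\\
(\gamma-1,\ \alpha^m)&\text{if $\gamma$ is a successor,}
\end{cases}
\qquad\text{and}\qquad\Lambda=e_\delta(\beta).
\]
Since $e_\delta$ is continuous and $m$ is arbitrary, both lower bounds in Theorem \ref{thm:main} follow from the next result.

\begin{theorem}\label{thm:lower}
$\Ram(\alpha)^{1+\gamma}_{m+2}\ge\Lambda$.
\end{theorem}

We color infinite sets, and then measure how much of a set is needed to find its color.
A finite set $s$ \emph{decides} a function $f$ on $[\N]^\om$ if $f$ is constant on the infinite sets that begin with $s$.
Let $T(f)$ be the tree consisting of $\emptyset$ and the nonempty $s$ such that $s^*$ does not decide $f$.
The \emph{height} of $f$ is the height of $T(f)$.

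Fix a sequence $(x_n)_{n\in\N}$ of ordinals below $\Lambda$ in which each of them occurs infinitely often.

\begin{proposition}\label{prop:coloring}
There are functions $\chi\colon[\N]^\om\to m+2$ and $h\colon[\N]^\om\to\alpha$ such that:
\begin{enumerate}[(a)]
\item $\chi$ has height at most $1+\gamma$;
\item for each $n$, the set $V_n=\{h(X):X(0)=n\}$ is finite;
\item if $x_{X(0)}>x_{X(1)}$ and $\chi(X)=\chi(X^-)$, then $h(X)>h(X^-)$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H$ be the tree of finite sets $t$ that admit a strictly decreasing sequence $(\xi_n)_{n\in t}$ with $\xi_n\in V_n$.
Labeling each nonempty $t$ by the largest possible value of $\xi_{\max t}$ shows that $\height(H)\le\alpha$.
Lemma \ref{lem:cover} gives $\SD$-barriers $\A$ and $\C$ with base $\N$ and heights $\alpha$ and $1+\gamma$ such that $H\subseteq T(\A)$ and $T(\chi)\subseteq T(\C)$.
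No proper extension of a set $u\in\C$ is in $T(\chi)$, so $u$ decides $\chi$.
Let $c(u)$ be the value it decides.

Let $D$ be the tree of finite sets on which $n\mapsto x_n$ is strictly decreasing.
By induction, a nonempty $s\in D$ has height $x_{\max s}$, so $\height(D)=\Lambda$.

We claim that no $s\in D$ has a $c$-homogeneous subset $a\conc b$ with $a\in\A$ and $b\in\C$.
Otherwise, let $X_0$ be an infinite set beginning with $a\conc b$, and let $X_{i+1}=X_i^-$.
For $i\le|a|$, the initial segment of $X_i$ in $\C$ cannot properly contain $b$, so it is a subset of $a\conc b$.
Thus $\chi(X_0)=\dots=\chi(X_{|a|})$, and (c) gives $h(X_0)>\dots>h(X_{|a|})$.
Hence $a\conc\la\min b\ra\in H\subseteq T(\A)$, which contradicts $a\in\A$.

If $\B$ has base $\N$ and $\B\to(\A)^\C_{m+2}$, the claim shows that $D$ is disjoint from $\one\oplus\B$.
So $D\subseteq T(\B)$ and $\height(\B)\ge\Lambda$.
\end{proof}

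\subsection{Peeling}

Add an element $-1$ below all ordinals, and put $E_\nu=\{-1\}\cup\ran e_\nu$.
To each $x\in E_\nu$ we assign a nonempty, nonincreasing list $\ell_\nu(x)$ of elements of $E_{\nu+1}$.
Using Cantor normal form, let
\[
\ell_\nu\bigl(e_\nu(\om^{y_0}+\dots+\om^{y_r})\bigr)=\bigl(e_\nu(\om^{y_0}),\dots,e_\nu(\om^{y_r})\bigr).
\]
For the two remaining elements let $\ell_\nu(-1)=(-1)$ and $\ell_\nu(e_\nu(0))=(-1,-1)$.
The map $\ell_\nu$ is strictly increasing for the lexicographic order on lists, in which a list precedes its proper extensions.
If $x\in E_{\nu+1}$, then $\ell_\nu(x)=(x)$.
Otherwise all entries of $\ell_\nu(x)$ are smaller than $x$.

By Lemma \ref{lem:veblen}, each $x\in E_0\setminus E_\delta$ lies in $E_\nu\setminus E_{\nu+1}$ for a unique $\nu<\delta$.
We call $\nu$ the \emph{level} of $x$, and the entries of $\ell_\nu(x)$, with repetitions, its \emph{children}.
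Elements of $E_\delta$ have no children.
Since children are smaller than their parent, the set $\Sub(x)$ consisting of $x$ and its descendants is finite.
So is the set $L(x)$ of levels of elements of $\Sub(x)\setminus E_\delta$.
The \emph{weight} $\|x\|$ is $1$ if $x\in E_\delta$, and otherwise it is the sum of the weights of the children of $x$.
Weights are positive integers, and the total weight of $\ell_\nu(x)$ is $\|x\|$ whenever $\nu<\delta$ and $x\in E_\nu$.

\begin{definition}
We define $p_\nu(X)\in E_\nu$ for all $X\in[\N]^\om$ by recursion on $\nu\le\delta$.
\begin{itemize}
\item Let $p_0(X)=x_{X(0)}$.
\item For $\nu<\delta$, let $\sigma_\nu(X)$ be the shortest initial segment of $\ell_\nu(p_\nu(X))$ that is not an initial segment of $\ell_\nu(p_\nu(X^-))$, or all of $\ell_\nu(p_\nu(X))$ if there is none.
Let $p_{\nu+1}(X)$ be the last entry of $\sigma_\nu(X)$, and let $w_\nu(X)$ be the total weight of $\sigma_\nu(X)$.
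\item For limit $\lambda$, let $p_\lambda(X)$ be the eventual value of the nonincreasing sequence $(p_\nu(X))_{\nu<\lambda}$.
It lies in $E_\lambda$ by Lemma \ref{lem:veblen}.
\end{itemize}
\end{definition}

Each successor step either stays in place or moves to a child, so $p_\nu(X)\in\Sub(x_{X(0)})$.
Moreover $\|p_{\nu+1}(X)\|\le w_\nu(X)\le\|p_\nu(X)\|$, so $w_\nu(X)$ is nonincreasing in $\nu$.

Call $\nu<\delta$ a \emph{reversal} of $X$ if
\[
p_\nu(X)>p_\nu(X^-)\quad\text{and}\quad p_{\nu+1}(X)\le p_{\nu+1}(X^-).
\]

\begin{lemma}\label{lem:reversal}
If $\nu$ is a reversal of $X$, then $\nu\in L(x_{X(0)})$ and $w_\nu(X)>w_\nu(X^-)$.
If $X$ has no reversal and $x_{X(0)}>x_{X(1)}$, then $p_\delta(X)>p_\delta(X^-)$.
\end{lemma}

\begin{proof}
At a reversal we have $p_{\nu+1}(X)\le p_\nu(X^-)<p_\nu(X)$, so $\nu$ is the level of $p_\nu(X)$.
Let $\tau$ be $\sigma_\nu(X)$ without its last entry $p_{\nu+1}(X)$.
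The list $\ell_\nu(p_\nu(X^-))$ is nonincreasing and precedes $\ell_\nu(p_\nu(X))$.
So it begins with $\tau$, and any further entries are below $p_{\nu+1}(X)$.
Its initial segment $\sigma_\nu(X^-)$ ends with $p_{\nu+1}(X^-)\ge p_{\nu+1}(X)$, and must therefore be an initial segment of $\tau$.
This gives $w_\nu(X^-)<w_\nu(X)$.

For the second statement, $p_\nu(X)>p_\nu(X^-)$ follows by induction on $\nu\le\delta$.
The inequality survives at limits because both sides are eventually constant.
\end{proof}

\subsection{The Coloring}

Heights of functions obey three rules.
\begin{enumerate}[label=(H\arabic*)]
\item If $f$ and $g$ have height at most $\eta$, so does any function of the pair $(f(X),g(X))$.
Indeed, its tree is contained in $T(f)\cup T(g)$.
\item If $f$ has height at most $\eta$, then $X\mapsto f(X^-)$ has height at most $\eta+1$.
Indeed, $s^-\in T(f)$ for each nonempty $s$ in its tree.
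\item Let $\eta>0$. If, for each $n$, $f$ agrees on $\{X:X(0)=n\}$ with some $f_n$ of height at most $\eta$, then $f$ has height at most $\eta$.
Indeed, the proper extensions of a node $\la n\ra$ of $T(f)$ lie in $T(f_n)$, so this node has height below $\eta$.
\end{enumerate}

\begin{lemma}\label{lem:history}
For $\nu\le\delta$, the function $P_\nu(X)=(p_\mu(X))_{\mu\le\nu}$ has height at most $1+\nu$.
\end{lemma}

\begin{proof}
We use induction on $\nu$.
The value $P_0(X)$ depends only on $X(0)$.
Since $P_{\nu+1}(X)$ is a function of $P_\nu(X)$ and $P_\nu(X^-)$, the successor step follows from (H1) and (H2).

Let $\lambda\le\delta$ be a limit and fix $n$.
Choose $\nu<\lambda$ such that the finite set $L(x_n)$ misses the interval $[\nu,\lambda)$.
If $X(0)=n$, then $p_\nu(X)\in\Sub(x_n)\cap E_\nu\subseteq E_\lambda$, so $p_\mu(X)=p_\nu(X)$ for $\nu\le\mu\le\lambda$.
For these $X$, then, $P_\lambda(X)$ is a function of $P_\nu(X)$, and (H3) applies.
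\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coloring}]
Let $z(X)$ be the least reversal of $X$, or $\delta$ if there is none.
The set $\{x\in E_\delta:x<\Lambda\}$ has order type $1+\beta=\beta$.
Let $\pi(X)<\beta$ be the position of $p_\delta(X)$ in it.
We divide the sets $X$ into three types.

\smallskip
\noindent\textbf{Type I:} $z(X)=\delta$.
If $\gamma$ is not a successor, define $\chi(X)<m$ and $h(X)<\alpha$ by $\pi(X)=\alpha\cdot\chi(X)+h(X)$.
If $\gamma$ is a successor, write $\pi_0(Y),\dots,\pi_{m-1}(Y)$ for the digits of $\pi(Y)<\alpha^m$ in base $\alpha$.
Let $\chi(X)$ be the least $j$ with $\pi_j(X)>\pi_j(X^-)$, or $0$ if there is none, and let $h(X)=\pi_{\chi(X)}(X)$.

\noindent\textbf{Type II:} $z(X^-)<z(X)<\delta$.
Let $\chi(X)=m$ and $h(X)=z(X)$.

\noindent\textbf{Type III:} $z(X)<\delta$ and $z(X)\le z(X^-)$.
Let $\chi(X)=m+1$ and $h(X)=w_{z(X)}(X)$.
\smallskip

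The values of $h$ are below $\alpha$ because $\delta<\alpha$ and $\om\le\alpha$.
If $X(0)=n$, then $p_\delta(X)\in\Sub(x_n)$, the reversals of $X$ lie in $L(x_n)$, and $w_\nu(X)\le\|x_n\|$.
This proves (b).

Under the hypotheses of (c), $X$ and $X^-$ have the same type.
In Type I, Lemma \ref{lem:reversal} gives $\pi(X)>\pi(X^-)$, and since the colors agree, both definitions give $h(X)>h(X^-)$.
In Type II this inequality is part of the definition.
In Type III, Lemma \ref{lem:reversal} gives
\[
h(X^-)=w_{z(X^-)}(X^-)\le w_{z(X)}(X^-)<w_{z(X)}(X)=h(X).
\]

For (a), note that $\chi(X)$ is a function of the type of $X$, of $p_\delta(X)$ and, only when $\gamma=\delta+1$, of $p_\delta(X^-)$.
By Lemma \ref{lem:history}, (H1) and (H2), it suffices to show that the type has height at most $1+\gamma$.
By (H3) we may fix $X(0)=n$.
If $L(x_n)$ is empty, the type is I.
Otherwise let $\nu=\max L(x_n)$.
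All reversals of $X$ are at most $\nu$, so $P_{\nu+1}(X)$ and $P_{\nu+1}(X^-)$ determine $z(X)$.
To distinguish Types II and III we then need only the reversals of $X^-$ strictly below $\nu$, and these are determined by $P_\nu(X^-)$ and $P_\nu(X^{--})$.
All four functions of $X$ have height at most $1+\nu+2$.
Finally, $\nu<\delta$ implies $\nu+2\le\gamma$, both when $\gamma=\delta$ is a limit and when $\gamma=\delta+1$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We first translate the problem into one about trees.
A \emph{thin family} is a nonempty set $\C$ of nonempty finite sets, none a proper initial segment of another, such that $T(\C)$ is well founded.
For $u\in T(\C)\setminus\C$, the family $\C_u=\{v:u\conc v\in\C\}$ is thin and has height $\height_{T(\C)}(u)$.

\begin{definition}
Let $\C$ be thin and let $F$ be a tree.
A coloring $c\colon[s]^\C\to k$ is \emph{$F$-bad} if all its homogeneous sets belong to $F$.
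The finite sets $s$ that have such a coloring form a tree $\Bad^\C_k(F)$.
Let $R^\eta_k(\xi)$ be the supremum, possibly $\infty$, of the heights of these trees for $\height(\C)\le\eta$ and $\height(F)\le\xi$.
\end{definition}

\begin{lemma}\label{lem:translate}
For $\alpha$ and $\gamma$ as in Theorem \ref{thm:main}, every countable $\beta>0$ with $R^{1+\gamma}_k(\alpha\cdot2)\le\beta$ satisfies $\Ram(\alpha)^{1+\gamma}_k\le\beta$.
\end{lemma}

\begin{proof}
Take $\A$, $\C$ and $M$ as in Definition \ref{def:ram}, with $\height(\A)=\alpha$ and $\height(\C)=1+\gamma$.
Let $F$ be the tree of proper initial segments of members of $\C\oplus\A$.
Label $t\in T(\A)$ by $1+\gamma+\height_{T(\A)}(t)$, and label $a\conc v$, where $a\in\A$ and $v\ne\emptyset$, by $\height_{T(\C)}(v)$.
This shows that $\height(F)\le1+\gamma+\alpha\le\alpha\cdot2$.

By Lemma \ref{lem:cover} there is an $\SD$-barrier $\B$ with base $M$ and height $\beta$ such that $\Bad^\C_k(F)\cap[M]^{<\om}\subseteq T(\B)$.
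If $s\in\one\oplus\B$, then $s\notin T(\B)$, so every $k$-coloring of $[s]^\C$ has a homogeneous set outside $F$.
That set has an initial segment in $\C\oplus\A$, which is also homogeneous.
\end{proof}

A thin family of height $1$ consists of singletons, so a $k$-coloring splits $s$ into $k$ homogeneous sets, with uncolored points placed anywhere.
Lemma \ref{lem:pigeon} therefore gives
\begin{equation}\label{eq:one}
R^1_k(\xi)\le\xi\otimes k.
\end{equation}
Larger exponents are reduced to smaller ones by the following theorem, in which $e_\delta(\infty)=\infty$.

\begin{theorem}\label{thm:step}
For all countable $\delta$, $\eta$ and $\xi$,
\[
R^{1+\delta+\eta}_k(\xi)\le e_\delta\bigl(R^{1+\eta}_k(\xi)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $\delta$.
The case $\delta=0$ is trivial.
If $\delta$ is a sum of two smaller ordinals, apply the induction hypothesis twice and use Lemma \ref{lem:veblen}.
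So let $\delta$ be a power of $\om$, and assume that the right side is not $\infty$.

For $\nu<\delta$, the induction hypothesis and \eqref{eq:one} give $R^{1+\nu}_k(\zeta)\le e_\nu(\zeta\otimes k)$ for all countable $\zeta$.
Every $\Theta\in\ran e_\delta$ is a power of $\om$, and it is fixed by $e_\nu$ because $\nu+\delta=\delta$.
Hence, for such $\Theta$, for every thin $\E$ with $\height(\E)<1+\delta$ and for every tree $S$,
\begin{equation}\label{eq:closure}
\height(S)<\Theta\quad\text{implies}\quad\height\bigl(\Bad^\E_k(S)\bigr)<\Theta.
\end{equation}

Now let $\height(\C)\le1+\delta+\eta$ and $\height(F)\le\xi$.
From each member of $\C$ take the shortest nonempty initial segment whose height in $T(\C)$ is below $1+\delta$.
These segments form a thin family $\D$ of height at most $1+\eta$.
To see this bound, label the root by $1+\eta$ and the members of $\D$ by $0$.
Any other node of $T(\D)$ has height $1+\delta+\zeta$ in $T(\C)$ for some $\zeta<\eta$, and we label it by $1+\zeta$.
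Thus $G=\Bad^\D_k(F)$ has height at most $R^{1+\eta}_k(\xi)$.

For a finite set $t$, let $S_t$ be the set of all $v$ for which there is an $F$-bad coloring $c\colon[t\conc v]^\C\to k$ such that
\begin{equation}\label{eq:settled}
\text{for each $u\in[t]^\D$, all members of $[t\conc v]^\C$ beginning with $u$ have the same color.}
\end{equation}
Then $S_\emptyset=\Bad^\C_k(F)$, and each $S_t$ is closed under subsets.
If $S_t\ne\emptyset$, then $t\in G$.
Indeed, give each $u\in[t]^\D$ the color in \eqref{eq:settled}, or $0$ if no member of $[t\conc v]^\C$ begins with $u$.
Every homogeneous set for this coloring is homogeneous for $c$, and so belongs to $F$.

It now suffices to prove, by induction on $\height_G(t)$, that every nonempty $S_t$ has height at most $\Theta=e_\delta(\height_G(t))$.
Let $\la n\ra\in S_t$ and $t'=t\conc\la n\ra$.
Let $u_1,\dots,u_r$ be the members of $[t']^\D\setminus\C$ with maximum $n$.
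Each $\E_j=\C_{u_j}$ is thin and has height below $1+\delta$.

Suppose that $c$ witnesses $\la n\ra\conc v\in S_t$, and color $[v]^{\E_j}$ by $c_j(y)=c(u_j\conc y)$.
If $v'\subseteq v$ is homogeneous for all the $c_j$, then the restriction of $c$ witnesses $v'\in S_{t'}$, because \eqref{eq:settled} is automatic for $u\in\C$.
In particular $\emptyset\in S_{t'}$.
Using $c_1,\dots,c_r$ in turn as witnesses, we obtain
\[
v\in\Bad^{\E_1}_k\bigl(\cdots\Bad^{\E_r}_k(S_{t'})\cdots\bigr).
\]
The tree on the right, which is $S_{t'}$ if $r=0$, depends on neither $v$ nor $c$.
We have $t'\in G$, and by induction $\height(S_{t'})\le e_\delta(\height_G(t'))<\Theta$.
By \eqref{eq:closure}, the tree on the right also has height below $\Theta$.
So $\height_{S_t}(\la n\ra)<\Theta$ for each $\la n\ra\in S_t$, as required.
\end{proof}

\begin{corollary}\label{cor:upper}
For $\alpha$ and $\gamma$ as in Theorem \ref{thm:main}, $\Ram(\alpha)^{1+\gamma}_{<\om}\le e_\gamma(\alpha\cdot\om)$.
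\end{corollary}

\begin{proof}
Theorem \ref{thm:step} with $\eta=0$ and \eqref{eq:one} give $R^{1+\gamma}_k(\alpha\cdot2)\le e_\gamma((\alpha\cdot2)\otimes k)\le e_\gamma(\alpha\cdot\om)$.
Now apply Lemma \ref{lem:translate}.
\end{proof}

Together with Theorem \ref{thm:lower}, this proves Theorem \ref{thm:main} when $\gamma$ is zero or a limit.
By Remark \ref{rem:compare}, it also settles the successor case when the leading term of $\alpha$ is an $\varepsilon$-number.

\section{Colorings of Pairs}\label{sec:pairs}

In the remaining cases, the last step from pairs to points costs less than an exponential.
To prove this we allow a different tree for each color.

A set is \emph{$i$-homogeneous} for a coloring of pairs if all its pairs have color $i$.
In particular, singletons are $i$-homogeneous for every $i$.
Given trees $F_0,\dots,F_{k-1}$, let $\Pair(F_0,\dots,F_{k-1})$ be the tree of finite sets whose pairs can be $k$-colored so that, for each $i<k$, all $i$-homogeneous sets belong to $F_i$.

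\begin{theorem}\label{thm:pairs}
Suppose that $\height(F_i)<\om^{\rho_i+1}$ for $i<k$, and let $\rho=\rho_0\mathbin{\#}\cdots\mathbin{\#}\rho_{k-1}$.
Then $\Pair(F_0,\dots,F_{k-1})$ has height below $\om^{\rho+1}$.
\end{theorem}

\begin{proof}
We use induction on $\rho$.
Write $P=\Pair(F_0,\dots,F_{k-1})$.
Choose $N\in\N$ with $\height(F_i)<\om^{\rho_i}\cdot N$ for all $i$.
By the finite Ramsey theorem, choose $J$ so that every $k$-coloring of the pairs of a $J$-element set has a homogeneous set of size $N$.

For $u\in F_i$ write $\height_{F_i}(u)=\om^{\rho_i}\cdot q_i(u)+\zeta$, where $q_i(u)<N$ and $\zeta<\om^{\rho_i}$.
Labeling by these remainders shows that the tree
\[
F_{i,u}=\{v:u\conc v\in F_i\text{ and }q_i(u\conc v)=q_i(u)\}
\]
has height below $\om^{\rho_i}$.
Define $P_{i,u}$ like $P$, with $F_{i,u}$ in place of $F_i$.
Then $\height(P_{i,u})<\om^\rho$.
For $\rho_i>0$ this follows from the induction hypothesis, since $\height(F_{i,u})<\om^{\rho'+1}$ for some $\rho'<\rho_i$.
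For $\rho_i=0$ we have $F_{i,u}=\{\emptyset\}$, and hence $P_{i,u}=\{\emptyset\}$.

Let $Q_n$ be the union of the finitely many $P_{i,u}$ with $u\subseteq\{0,\dots,n-1\}$.
Let $Q_n^+$ be the tree of sets that can be partitioned into $k^{n+J}$ members of $Q_n$.
By Lemma \ref{lem:pigeon}, $\height(Q_n^+)<\om^\rho$.

Cut each finite set into consecutive pieces $s_1,s_2,\dots$ and a remainder as follows.
Start with $n_1=0$.
Let $s_j$ be the shortest initial segment of what is left that does not belong to $Q^+_{n_j}$, and put $n_{j+1}=\max s_j+1$.
Stop when there is no such segment.
We claim that every $s\in P$ has fewer than $J$ pieces.
This gives the theorem, because we can then label a set with $j$ pieces and remainder $v$ by
\[
\om^\rho\cdot(J-1-j)+\height_{Q^+_{n_{j+1}}}(v)<\om^\rho\cdot J.
\]

Suppose that $s\in P$, with witness $c$, has pieces $s_1,\dots,s_J$.
We choose sets $y_j\subseteq s_j$ for $j=J,\dots,1$, in this order.
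Classify the points of $s_j$ by the colors they form with each of the at most $n_j+J$ points of
\[
s_1\cup\dots\cup s_{j-1}\cup\{\min y_{j+1},\dots,\min y_J\}.
\]
Since $s_j\notin Q^+_{n_j}$, some class $y_j$ is not in $Q_{n_j}$, and in particular it is nonempty.
For $j<l$, $x\in y_j$ and $x'\in y_l$ we now have
\[
c(x,x')=c(x,\min y_l)=c(\min y_j,\min y_l).
\]
By the choice of $J$, there are a color $i$ and $N$ of the sets $y_j$ such that all pairs meeting two of these sets have color $i$.

Go through these $N$ sets from left to right, building an $i$-homogeneous set $u$ which is initially empty.
On reaching $y_j$ we have $u\in F_i$ and $u\subseteq\{0,\dots,n_j-1\}$, so $y_j\notin P_{i,u}$.
As $c$ meets the requirements for the colors other than $i$, some $i$-homogeneous $v\subseteq y_j$ is not in $F_{i,u}$.
The set $u\conc v$ is $i$-homogeneous, so it belongs to $F_i$, and therefore $q_i(u\conc v)<q_i(u)$.
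Replace $u$ by $u\conc v$ and continue.
This makes $q_i$ decrease $N$ times, which is impossible because $q_i(\emptyset)<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the upper bound for $\gamma=\delta+1$ is left.
Theorem \ref{thm:step} with $\eta=1$ gives $R^{1+\gamma}_k(\alpha\cdot2)\le e_\delta(R^2_k(\alpha\cdot2))$.
By Lemma \ref{lem:translate}, it suffices to prove $R^2_k(\alpha\cdot2)\le\alpha^\om$.

Let $\om^\rho$ be the leading term of $\alpha$, so that $\rho\ge1$.
Let $\C$ be thin of height at most $2$, and let $\height(F)\le\alpha\cdot2$.
The tree $F'=F\cup\{t\ne\emptyset:t^*\in F\}$ has height $1+\height(F)<\om^{\rho+1}$.
Given an $F$-bad coloring $c$ of $[s]^\C$, give each pair from $s$ the color of its initial segment in $\C$, or $0$ if it has none.
Suppose that $t\ne\emptyset$ is homogeneous for this coloring of pairs.
Every member of $[t^*]^\C$ has one or two points, so it is an initial segment of a pair from $t$.
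Hence $t^*$ is $c$-homogeneous and $t\in F'$.
Thus $\Bad^\C_k(F)\subseteq\Pair(F',\dots,F')$, and Theorem \ref{thm:pairs} gives
\[
R^2_k(\alpha\cdot2)\le\om^{(\rho\otimes k)+1}\le\om^{\rho\cdot\om}=\alpha^\om.\qedhere
\]
\end{proof}

\begin{remark}
The gap in \cite{MMV} is in the paragraph after the statement of Lemma 6.13.
In the notation of that paper, the lemma shows that $p_\nu(A)$ is determined by an initial segment of size $1+\nu$.
It is inferred that the coloring of Definition 6.6 is determined by an initial segment of size $1+\gamma$.
However, that coloring also consults $p_\nu(A^-)$ and $p_\nu(A^{--})$ for $\nu\le\gamma$.
For $\gamma=1$ it assigns different colors to $(\om\cdot2,\om+1,\om)$ and $(\om\cdot2,\om+1,0)$, so it is not a coloring of pairs.
As the proof of Proposition \ref{prop:coloring} shows, the extra points can be absorbed when $\gamma$ is a limit.
When $\gamma$ is a successor, the peeling has to stop one stage earlier.
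\end{remark}

\end{document}
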